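\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\matS{{\mathbb{S}}}
\newcommand\matT{{\mathbb{T}}}
\newcommand{\caso}[1]{\medskip\noindent\textsc{Case~#1:}}

\begin{document}

\title{On the existence of branched coverings\\ of the sphere with a partition $(d-2,2)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider degree-$d$ coverings of the sphere with three branching points, one of which has local degrees $(d-2,2)$. Pervova and Petronio showed that the Riemann-Hurwitz condition guarantees the existence of such a covering, apart from two series of exceptions in genus $0$ and one exception in genus $1$.

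We give a short and elementary proof of their result. One induction handles all genera together. It starts from two coverings of degree $4$, and each step multiplies a permutation by a transposition or by a $3$-cycle. The few data it leaves out are examined directly. No earlier realizability theorem and no machine computation is used.
\end{abstract}

\section{Problem and realizability results}

We recall only what is needed to state the results, and refer to~\cite{EKS,PP1} for the history of the subject.

\paragraph{Branch data}
Let $\matS$ be the sphere, $\matT$ the torus, and $g\matT$ the closed connected orientable surface of genus $g\geqslant0$. A \emph{branched covering} $g\matT\to\matS$ is a map that has the form $z\mapsto z^k$ in suitable local coordinates around each point, and $k$ is the \emph{local degree} there. If the map has degree $d$, the local degrees over a point of $\matS$ form a partition of $d$. The \emph{branching points} are those where this partition is not $(1,\ldots,1)$.

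Following~\cite{PP2}, we write
\begin{equation}\label{datum}
\big(g\matT,\matS,3,d,(d-2,2),\lambda,\mu\big)
\end{equation}
for the \emph{branch datum} of a would-be covering of degree $d\geqslant3$ with three branching points and partitions $(d-2,2)$, $\lambda$, $\mu$. The datum is \emph{realizable} if such a covering exists. The order of $\lambda$ and $\mu$ is immaterial. We index the entries of a partition so that $\lambda_1\geqslant\lambda_2\geqslant\ldots$, and we denote their number by $\ell(\lambda)$.

\paragraph{Compatibility}
The datum~(\ref{datum}) is \emph{compatible} if it satisfies the Riemann-Hurwitz formula, which here reads
\begin{equation}\label{RH}
\ell(\lambda)+\ell(\mu)=d-2g.
\end{equation}
The other compatibility conditions of~\cite{PP2} then hold automatically. Note that~(\ref{RH}) prevents $\lambda$ and $\mu$ from being $(1,\ldots,1)$, and that it is equivalent to
\begin{equation}\label{excess}
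\sum_i(\lambda_i-2)+\sum_j(\mu_j-2)=4g.
\end{equation}

\paragraph{The problem}
Every realizable datum is compatible, and the \emph{Hurwitz existence problem} asks when the converse holds. For data of the form~(\ref{datum}) the answer is given by Theorems~1.1--1.3 of Pervova and Petronio~\cite{PP2}, which we will prove in full:

\begin{thm}\label{sphere:thm}
A compatible datum~\emph{(\ref{datum})} with $g=0$ fails to be realizable if and only if $d=2k$ and, up to order, one of the following holds:
\begin{itemize}
\item $\lambda=\mu=(2,\ldots,2)$ and $k>2$;
\item $\lambda=(k+1,1,\ldots,1)$ and $\mu=(2,\ldots,2)$.
\end{itemize}
In particular, there are no exceptions of odd degree.
\end{thm}

\begin{thm}\label{torus:thm}
A compatible datum~\emph{(\ref{datum})} with $g=1$ fails to be realizable if and only if $\lambda=\mu=(3,3)$.
\end{thm}

\begin{thm}\label{high:thm}
For $g\geqslant2$, all compatible data~\emph{(\ref{datum})} are realizable.
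\end{thm}

\paragraph{Earlier proofs}
The argument of~\cite{PP2} develops a criterion in terms of checkerboard graphs, and then runs separate inductions for the sphere, the torus and higher genus. It also uses several families of explicit dessins d'enfants, an experimental check in degree $6$, and the theorems of Edmonds, Kulkarni and Stong~\cite{EKS} on the partitions $(d)$ and $(d-1,1)$. The three statements also follow from the classification for an arbitrary partition of length two, due to Pakovich~\cite{Pak} in genus $0$ and to Baroni and Petronio~\cite{BP} in positive genus. That classification is much more general, and its proof is correspondingly long. In particular, \cite{BP} takes~\cite{Pak} as the base of an induction on the genus.

\begin{rem}
The two moves we use are not new. The \emph{leaf move}, and the idea of keeping vertices \emph{accessible} from the point of local degree $d-2$, come from~\cite{PP2}. The \emph{merging move} is Chapuy's gluing of three vertices of a one-face map~\cite[Lemma~1]{Cha}, which we perform inside the large face of a two-face map. Genus-changing moves that fuse vertices of one colour are also central to~\cite{BP} (as we recall it, one of them merges three vertices of valence $1$). Viewing a planar two-face dessin as a circuit with branches on its two sides is the approach of~\cite{Pak}. Our contribution is the inductive statement, Proposition~\ref{main:prop}, which makes these two moves sufficient and removes the need for the results listed above.
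\end{rem}

\section{Permutations and dessins d'enfants}

The only facts we assume are the two classical translations of the problem, for which see~\cite[Chapter~1]{LZ}. Permutations are composed from right to left, and fixed points count as cycles.

\begin{prop}\label{perm:prop}
A compatible datum~\emph{(\ref{datum})} is realizable if and only if there are permutations $\sigma,\tau$ of $d$ symbols that generate a transitive group and are such that $\sigma$, $\tau$, $\sigma\tau$ have cycle types $\lambda$, $\mu$, $(d-2,2)$ respectively.
\end{prop}

We need the second translation only for $g=0$. A \emph{dessin d'enfant} in $\matS$ is a connected embedded graph with black and white vertices, in which every edge joins two different colours. The \emph{length} of a complementary disc is the number of edges along its boundary, counted with multiplicity.

\begin{prop}\label{dessin:prop}
A compatible datum~\emph{(\ref{datum})} with $g=0$ is realizable if and only if there is a dessin in $\matS$ with black valences $\lambda$, white valences $\mu$, and two complementary discs, of lengths $2(d-2)$ and $4$.
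\end{prop}

\section{Existence results}

From now on a compatible datum~(\ref{datum}) is called simply a \emph{pair} $(\lambda,\mu)$, of \emph{degree} $d$ and \emph{genus} $g$.

\paragraph{Accessible realizations}
We begin with a property that can be carried through an induction.

\begin{defn}
An \emph{accessible realization} of $(\lambda,\mu)$ consists of permutations $\sigma,\tau$ of cycle types $\lambda,\mu$ such that $\sigma\tau$ is the disjoint product of a $2$-cycle and a $(d-2)$-cycle $L$, and every cycle of $\sigma$ and of $\tau$ contains a symbol of $L$. A pair having such a realization is \emph{accessible}.
\end{defn}

Here the group $\langle\sigma,\tau\rangle$ is transitive, because each of its orbits meets $L$. So an accessible pair is realizable, by Proposition~\ref{perm:prop}. The notion is symmetric in $\lambda$ and $\mu$, as one sees by replacing $(\sigma,\tau)$ with $(\tau^{-1},\sigma^{-1})$.

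Our two starting points are the following accessible realizations, where $L$ can be either cycle of $\sigma\tau$:
\begin{equation}\label{seeds}
\begin{array}{llll}
\lambda=\mu=(2,2): & \sigma=(1\,2)(3\,4), & \tau=(1\,3)(2\,4), & \sigma\tau=(1\,4)(2\,3);\\[2pt]
\lambda=\mu=(4): & \sigma=(1\,2\,3\,4), & \tau=(1\,2\,3\,4), & \sigma\tau=(1\,3)(2\,4).
\end{array}
\end{equation}

\begin{lemma}\label{moves:lem}
Each of the following moves turns an accessible pair into an accessible pair:
\begin{itemize}
\item the \emph{leaf move}, which adds $1$ to an entry of one partition and appends an entry $1$ to the other (so $d$ grows by $1$ and $g$ is unchanged);
\item the \emph{merging move}, which replaces three entries of one partition by their sum (so $g$ grows by $1$ and $d$ is unchanged).
\end{itemize}
\end{lemma}

\begin{proof}
Take $\sigma,\tau,L$ as in the definition. By symmetry we may suppose that the entries to be increased or merged belong to $\lambda$. For both moves we keep $\tau$ and replace $\sigma$ by $\gamma\sigma$ for a suitable cycle $\gamma$, so that $\sigma\tau$ becomes $\gamma\sigma\tau$.

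For the leaf move, choose a symbol $x$ of $L$ in the cycle of $\sigma$ to be lengthened. Add a new symbol $z$, fixed by $\sigma$ and $\tau$, and let $\gamma=(x\,z)$. Multiplication by $\gamma$ inserts $z$ just before $x$, both in that cycle of $\sigma$ and in $L$. In particular, the new fixed point $z$ of $\tau$ lies in the new $L$.

For the merging move, choose a symbol of $L$ in each of the three cycles of $\sigma$ to be merged. Call these symbols $x,y,z$ in the order in which they occur along $L$, and let $\gamma=(x\,y\,z)$. With capital letters denoting possibly empty strings of symbols, the three cycles are $(x\,A)$, $(y\,B)$, $(z\,C)$, and $L=(x\,X\,y\,Y\,z\,Z)$. We have
\begin{align*}
\gamma\cdot(x\,A)(y\,B)(z\,C)&=(x\,A\,y\,B\,z\,C),\\
\gamma\cdot(x\,X\,y\,Y\,z\,Z)&=(x\,X\,z\,Z\,y\,Y).
\end{align*}
So the three cycles merge, while $L$ remains one cycle on the same symbols.

Neither move affects any other cycle, so the new realization is accessible.
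\end{proof}

\paragraph{The induction}
A \emph{hook} is a partition with exactly one entry greater than $1$, namely $(a)$ or $(a,1,\ldots,1)$. We call a pair \emph{special} if it is of one of these types, and \emph{ordinary} otherwise:
\begin{itemize}
\item[(a)] $g=0$ and at least one of $\lambda,\mu$ is a hook;
\item[(b)] $\lambda=\mu=(2,\ldots,2)$ with more than two entries (so $g=0$);
\item[(c)] $\lambda=\mu=(3,3)$ (so $g=1$).
\end{itemize}
Note that a pair containing an entry $1$ is never of type (b) or (c). Note also that if $\lambda$ is a hook with largest entry $a$, then $\ell(\lambda)=d-a+1$, so~(\ref{RH}) gives
\begin{equation}\label{hook}
a=\ell(\mu)+2g+1.
\end{equation}

\begin{prop}\label{main:prop}
Every ordinary pair is accessible.
\end{prop}

\begin{proof}
We use induction on $d+g$. By Lemma~\ref{moves:lem} it is enough to show that an ordinary pair either appears in~(\ref{seeds}) or is obtained by moves from another ordinary pair. Up to switching $\lambda$ and $\mu$, there are four cases.

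\caso{1} \emph{$g=0$, so neither partition is a hook.}
If there is no entry $1$, then all entries are $2$ by~(\ref{excess}). Since (b) is excluded, we have the first pair in~(\ref{seeds}).

Otherwise we may assume that $\mu$ contains a $1$. Then $\ell(\mu)\geqslant3$, so $\ell(\lambda)\leqslant d-3$, and $\lambda$ is not of the form $(2,2,1,\ldots,1)$. Delete a $1$ from $\mu$ and modify $\lambda$ as follows:
\begin{itemize}
\item If $\lambda$ has at least three entries greater than $1$, decrease $\lambda_3$ by $1$. The resulting entries are not all equal.
\item If $\lambda$ has only two entries greater than $1$, then $\lambda_1\geqslant3$, and we decrease $\lambda_1$ by $1$. There are still exactly two entries greater than $1$.
\end{itemize}
Either way the new pair has genus $0$, contains no hook, and is not of type~(b). Hence it is ordinary, and a leaf move takes it back to $(\lambda,\mu)$.

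\caso{2} \emph{$g\geqslant1$ and neither partition is a hook.}
Suppose that one of the partitions has an entry $a\geqslant4$, or has an entry $a=3$ and at least two other entries greater than $1$. Replace $a$ by the three entries $a-2,1,1$. The new pair has genus $g-1$, contains a $1$ and contains no hook. Hence it is ordinary, and a merging move takes it back to $(\lambda,\mu)$.

If there is no such entry, each partition either has all its entries at most $2$, or consists of a $3$, one further entry $2$ or $3$, and possibly some $1$'s. So each partition contributes at most $2$ to the left-hand side of~(\ref{excess}), with equality only for $(3,3)$. As $4g\geqslant4$, the pair is of type (c), which was excluded.

\caso{3} \emph{$g=1$ and both partitions are hooks.}
Let $\lambda$ contain $r$ entries $1$ and let $\mu$ contain $s$ entries $1$. By~(\ref{hook}) we have $\lambda_1=4+s$, and symmetrically $\mu_1=4+r$. So the pair is obtained from the second pair in~(\ref{seeds}) by $r+s$ leaf moves.

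\caso{4} \emph{$g\geqslant1$, $\lambda$ is a hook, and either $g\geqslant2$ or $\mu$ is not a hook.}
Here $g\geqslant2$ or $\ell(\mu)\geqslant2$, so the largest entry $a$ of $\lambda$ is at least $5$ by~(\ref{hook}). Replace $a$ by the three entries $a-3,2,1$. The new pair has genus $g-1$ and contains a $1$, and if $g-1=0$ it contains no hook. Hence it is ordinary, and a merging move takes it back to $(\lambda,\mu)$.
\end{proof}

\paragraph{Coverings by the sphere}
Only the special pairs remain to be examined.

\begin{proof}[Proof of Theorem~\ref{sphere:thm}]
By Proposition~\ref{main:prop} we need only consider types (a) and (b), for which we use Proposition~\ref{dessin:prop}.

For type (b), with $d=2k$, all valences are $2$, so the dessin is a circuit with $2k$ edges. Both complementary discs have length $2k>4$, and the pair is not realizable.

For type (a), let $\lambda$ be a hook with largest entry $a$, so that $\ell(\mu)=a-1$ by~(\ref{hook}). We claim that the pair is realizable if and only if $\mu\neq(2,\ldots,2)$. This will conclude the proof, because $\mu=(2,\ldots,2)$ with $d=2k$ forces $a=k+1$.

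A dessin with valences $\lambda,\mu$ has $d$ edges and $d$ vertices, so it contains exactly one circuit. Only one black vertex $v$ has valence greater than $1$, so the circuit consists of two edges joining $v$ to a white vertex $w$. If $j$ further edges lie on one side of the circuit, the disc on that side has length $2+2j$. Thus the dessin realizes the pair precisely when one side contains exactly one further edge. Such an edge is either attached to $w$, which then has valence at least $3$, or joins $v$ to a white vertex of valence $1$. In both cases $\mu\neq(2,\ldots,2)$.

Conversely, let $\mu\neq(2,\ldots,2)$, and recall that $\mu_1\geqslant2$. Take a black vertex $v$ and white vertices $w_1,\ldots,w_{a-1}$. Join $v$ to $w_1$ by two edges and to each other $w_j$ by one edge. Then join new black vertices of valence $1$ to the $w_j$'s until each $w_j$ has valence $\mu_j$. This graph has valences $\lambda,\mu$. It has a vertex of valence $1$ adjacent to its circuit: a black one if $\mu_1\geqslant3$, and a white one if $\mu_1=2$, since $\mu$ then contains a $1$. Draw that vertex on one side of the circuit and all the remaining branches on the other side. The resulting dessin realizes the pair.
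\end{proof}

\paragraph{Coverings of positive genus}
Here there is only one special pair.

\begin{proof}[Proof of Theorems~\ref{torus:thm} and~\ref{high:thm}]
By Propositions~\ref{main:prop} and~\ref{perm:prop} it remains to show that two permutations $\sigma,\tau$ of type $(3,3)$ cannot have a product of type $(4,2)$.

Suppose that $\sigma\tau$ exchanges $p$ and $q$. Put $p'=\tau(p)$ and $q'=\tau(q)$, so that $\sigma(p')=q$ and $\sigma(q')=p$. Since $\sigma$ has no fixed points, $p'\neq q$ and $q'\neq p$. Hence $p$ and $q$ lie in different $3$-cycles of $\tau$, and we can write $\tau=(p\,p'\,u)(q\,q'\,v)$. The four symbols $p',q,q',p$ cannot lie in a single $3$-cycle of $\sigma$, so
\[
\sigma=(p'\,q\,u)(q'\,p\,v)\qquad\text{or}\qquad\sigma=(p'\,q\,v)(q'\,p\,u).
\]
Then $\sigma\tau$ fixes $p'$ in the first case and $u$ in the second, so it does not have type $(4,2)$.
\end{proof}

\end{document}
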